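\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{\varepsilon}
\def\T{{\cal T}}
\def\wt{\widetilde}
\def\pf{\par\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{Exact lifespan asymptotics for arbitrary data\\
in the generalized combined effect\\ for one dimensional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $u_{tt}-u_{xx}=A|u_t|^p|u|^q+B|u|^r$ on the line with compactly supported data
$(\e f,\e g)$. The order of the lifespan $T(\e)$ has been known under sign conditions on the data.
We remove these conditions and prove that, for every non-trivial $(f,g)$ and in all ranges of the
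exponents, $\e^\kappa T(\e)$ converges to a positive number as $\e\to0$. The exponent $\kappa$ is
explicit, and the limit is the blow-up time of a problem which does not contain $\e$.
The usual classification by the total integral of $g$ turns out to be incomplete.
If $g\le-|f'|$ and $p+q<(r+1)/2$, the solution lives much longer than this classification
predicts, and $\kappa=\min\{p(p+q-1),(r-1)/2\}$.
\end{abstract}

\section{Introduction}

This paper deals with the initial value problem
\begin{equation}\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-u_{xx}=A|u_t|^p|u|^q+B|u|^r&\mbox{in}\ \R\times(0,T),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x),&x\in\R,
\end{array}\right.
\end{equation}
where $A>0$, $B\ge0$, $p,r>1$, and either $q>1$ or $q=0$ (with $|u|^0:=1$).
The functions $f,g$ have compact support and $\e>0$ is small. We write $T(\e)$ for the lifespan of
the classical solution, and put
\[
m:=p+q.
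\]
When $B=0$ the number $r$ plays no role, and we agree to take $r>2p(m-1)+1$.
Our result is that, for every $(f,g)\not\equiv(0,0)$,
\begin{equation}\label{main}
\lim_{\e\to+0}\e^\kappa T(\e)\quad\mbox{exists and belongs to}\ (0,\infty),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa=\left\{
\begin{array}{ll}
\min\left\{m-1,\dfrac{r-1}{2}\right\}
&\mbox{if}\ \displaystyle\int_\R g\,dx\ne0\ \mbox{and}\ \max_\R(g+|f'|)>0,\\[3mm]
\min\left\{m-1,\dfrac{(r-1)\min\{m,r\}}{r+1}\right\}
&\mbox{if}\ \displaystyle\int_\R g\,dx=0,\\[3mm]
\min\left\{p(m-1),\dfrac{r-1}{2}\right\}
&\mbox{if}\ g\le-|f'|\ \mbox{on}\ \R.
\end{array}\right.
\end{equation}
Each non-trivial pair $(f,g)$ belongs to exactly one of these classes, since the last condition
forces $\int_\R g\,dx<0$. The value of the limit is identified in Section 2.

Let us recall what is known. For a single nonlinear term, the order of $T(\e)$ was studied by Zhou
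\cite{Zhou92,Zhou01}. A sum of two terms may produce an earlier blow-up than either term alone.
This is the combined effect, found in higher dimensions by Han and Zhou \cite{HZ14}; see
Hidano, Wang and Yokoyama \cite{HWY16} for the lower bounds. In one dimension it was established by
Morisawa, Sasaki and Takamura \cite{MST} for $q=0$, and by Kido, Sasaki, Takamatsu and Takamura
\cite{KSTT} for $q>1$. Takamatsu \cite{Takamatsu} then added the corresponding lower bound to the
general theory of Li, Yu and Zhou \cite{LYZ92}. A survey is given in \cite{Takamura}.

The closest work is \cite{KSTT}, where $A,B>0$. It proves $T(\e)\ge c\e^{-\kappa}$, with the first
exponent in (\ref{kappa}) whenever $\int_\R g\,dx\ne0$ and with the second one whenever
$\int_\R g\,dx=0$. Upper bounds of the same order, with other constants, are proved there for two
kinds of data: those with $\int_\R g\,dx>0$, and those with $g\equiv0$ and $f\ge0$ such that $f$ and
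$-f'$ have a positive lower bound on a prescribed interval. Thus (\ref{main}) improves \cite{KSTT}
in three ways. It needs no condition on the data. It replaces two-sided bounds by a limit, also on
the borderlines where both nonlinear terms contribute. Finally, it contains a new exponent. If
$g\le-|f'|$ and $m<(r+1)/2$, then $\kappa>m-1$. Hence the formula (1.2) of \cite{KSTT}, stated
for $\int_\R g\,dx\ne0$, does not hold for all such data, although the four theorems of that paper
are not affected. For instance, if $f\equiv0$ and $0\not\equiv g\le0$, we obtain
\begin{equation}\label{example}
\lim_{\e\to+0}\e^2T(\e)=\frac{32}{\|g\|_{L^2(\R)}^2}\qquad\mbox{for}\quad u_{tt}-u_{xx}=u_t^2,
\end{equation}
while $T(\e)$ is of order $\e^{-1}$ as soon as $g$ is positive somewhere.

The reason for the new exponent is the following. When $g\le-|f'|$, both outgoing waves have
$u_t\le0$, so the first nonlinear term damps them, and they die out on the time scale
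$\e^{-(m-1)}$. In doing so, each of them emits a wave in the opposite direction. These secondary
waves have height of order $\e$, width of order $\e^{-(m-1)}$, and $u_t\ge0$. They are the ones
which blow up.

Some of our tools are classical. Describing the lifespan by a slow-time equation along the light
cone is due to H\"ormander \cite{Hormander} and John \cite{John87}. Obtaining a limit formula for a
pure power of $u$ from a rescaled problem is due to Lindblad \cite{Lindblad}; see also
\cite{Zhou92}. Limit formulas in one dimension were recently proved by Kaabi \cite{Kaabi} for the
nonlinear term $|u_t+u_x|^\alpha|u_t|^\beta$, and by Sugiyama and Yamanoi \cite{SY} for a
quasilinear equation. In both papers the signs of $g\pm f'$ play a role, and like \cite{Kaabi} we
use the monotonicity of $u_t\pm u_x$ along characteristics. These results do not cover (\ref{IVP}).
Here the outgoing waves have to be coupled with a characteristic problem in the interior, and for the
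third class of data the coupled problem has to be used twice.

In Section 2 we introduce the limit problems and split (\ref{main}) into three theorems, which are
proved in Sections 3, 4 and 5. They rest on three propositions, stated in Section 3 and proved in
Section 6. In the Appendix we extend (\ref{main}) to $C^1$ solutions in the end-point cases
$p=1$ or $q=1$, which were left aside in \cite{KSTT}.

\section{Preliminaries and main results}

From now on, $(f,g)\in C_0^2(\R)\times C_0^1(\R)$ is not identically zero and is supported in
$[-R,R]$, where $R\ge1$. We use the standard local theory, which follows from the contraction
principle applied to d'Alembert's formula. There is a unique maximal $C^1$ solution, it vanishes for
$|x|\ge|t|+R$, and its $C^1$ norm is unbounded as $t\to T(\e)$ if $T(\e)<\infty$. This solution is
of class $C^2$, because the nonlinear term is of class $C^1$.

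Put
\[
\xi=\frac{t+x+R}2,\quad\eta=\frac{t-x+R}2,\quad
\Delta(\theta):=\{\xi,\eta\ge0,\ \xi+\eta\le\theta\},
\]
and
\[
A_0:=2^{-p}A,\qquad G:=\frac12\int_\R g\,dx,\qquad\omega:=\min\{m,r\}.
\]
For $\sigma\ge0$ define
\begin{equation}\label{w}
w_+(\sigma):=(g-f')(R-2\sigma),\quad w_-(\sigma):=(g+f')(2\sigma-R),\quad
\phi_\pm(\sigma):=\int_0^\sigma w_\pm.
\end{equation}
Then $w_\pm$ is supported in $[0,R]$ and has integral $G$. The condition $g\le-|f'|$ means that
$w_+\le0$ and $w_-\le0$. The free wave with data $(f,g)$ is
$u^0=\phi_+(\eta)+\phi_-(\xi)-G$ for $\xi,\eta\ge0$.

For small $\e$ the solution exists for $|t|\le R$, so that $v:=u/\e$ is defined on $\Delta(\theta)$
for every $\theta<T(\e)+R$. It satisfies
\begin{equation}\label{eq}
v_{\xi\eta}=F:=\mu|v_\xi+v_\eta|^p|v|^q+\nu|v|^r
\end{equation}
with $\mu=A_0\e^{m-1}$ and $\nu=B\e^{r-1}$, and
\begin{equation}\label{corner}
\|v-u^0\|_{C^1([0,R]^2)}=O(\e^{\omega-1}),\qquad
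v(\sigma,0)=v(0,\sigma)=0\quad\mbox{for}\ \sigma\ge R.
\end{equation}
For any solution of (\ref{eq}) with $\mu,\nu\ge0$ we write $P:=v_\xi$ and $Q:=v_\eta$. Since
$P_\eta=Q_\xi=F\ge0$, the function $P$ is non-decreasing in $\eta$, and $Q$ is non-decreasing in
$\xi$. Moreover, $\lambda^{-1}v(K+L\xi,K+L\eta)$ solves (\ref{eq}) with the coefficients
\begin{equation}\label{scaling}
\wt\mu=\mu\lambda^{m-1}L^{2-p},\qquad\wt\nu=\nu\lambda^{r-1}L^2.
\end{equation}

\medskip\noindent{\bf The limit problems.}
For an interval $J$, let $\|w\|_J:=\|w\|_{L^1(J)}+\|w\|_{L^\infty(J)}$. Let $Y$ be the Banach space
of continuous integrable functions on $[0,\infty)$ which tend to zero at infinity, with the norm
$\|\cdot\|_{[0,\infty)}$. Given $w\in Y$ and $a\ge0$, consider
\begin{equation}\label{profile}
W_\tau=a|W|^p|U|^q,\qquad U(\sigma,\tau):=\int_0^\sigma W(\sigma',\tau)\,d\sigma',\qquad
W(\cdot,0)=w.
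\end{equation}
This is an ordinary differential equation in $Y$ whose right-hand side is Lipschitz on bounded sets.
We denote its maximal existence time by $\tau^*(w;a)$, and set
\begin{equation}\label{h}
h(\tau):=\int_0^\infty W(\sigma,\tau)\,d\sigma,\quad\mbox{so that}\quad
h'=a\int_0^\infty|W|^p|U|^q\,d\sigma\ge0.
\end{equation}

Next, let $b\ge0$, and let $h_\pm\in C^1([0,\bar\tau))$ be non-decreasing functions with
$h_+(0)=h_-(0)$. Consider
\begin{equation}\label{interior}
V(\xi,\eta)=h_+(\xi)+h_-(\eta)-h_+(0)+b\int_0^\xi\!\!\int_0^\eta|V|^r\,d\eta'd\xi'.
\end{equation}
Let $S(h_+,h_-;b)$ be the supremum of those $\theta<\bar\tau$ for which (\ref{interior}) has a
continuous solution on $\Delta(\theta)$. This number is positive. The solution is unique, of class
$C^1$, and non-decreasing in each variable.

Finally, let $w_\pm$ be any two elements of $Y$ with the same integral. Let $W_\pm,U_\pm,h_\pm$ be
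given by (\ref{profile}) and (\ref{h}) with $w=w_\pm$, and let
$\bar\tau:=\min_\pm\tau^*(w_\pm;a)$. We define
\[
\T(w_+,w_-;a,b):=S(h_+,h_-;b).
\]
In particular, $\T(w_+,w_-;a,0)=\bar\tau$.

We shall repeatedly use the following fact. If $y'\ge c>0$ on an interval $I$ of length $\ell$, then
$|y|\ge c\ell/4$ on at least half of $I$, and hence
\begin{equation}\label{elem}
\int_I|y|^q\ge\frac\ell2\left(\frac{c\ell}4\right)^q.
\end{equation}

\begin{lem}\label{lem:W}
Let $a>0$ and $w\in Y$. Then $W(\sigma,\tau)$ has the same sign as $w(\sigma)$, and $W,U$ are
non-decreasing in $\tau$. If $w$ is positive somewhere, then $\tau^*(w;a)<\infty$. If $w\le0$, then
$\tau^*(w;a)=\infty$, $\lim_{\tau\to\infty}h(\tau)=0$, $h'\in Y$, and
$\int_0^\infty h'=-\int_0^\infty w$.
\end{lem}
\pf The monotonicity is clear, and the sign is preserved by uniqueness for the scalar equation with
fixed $\sigma$. Suppose that $w\ge\delta>0$ on a bounded interval $I$ and $\tau^*=\infty$.
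Integrating $(W^{1-p})_\tau=-(p-1)a|U|^q$, we get
$(p-1)a\int_0^\infty|U(\sigma,\tau)|^qd\tau\le\delta^{1-p}$ for $\sigma\in I$. But
$U_\sigma\ge\delta$ on $I$, so $\int_I|U|^qd\sigma$ has a positive lower bound independent of $\tau$
by (\ref{elem}). This contradicts Fubini's theorem.

If $w\le0$, then $w\le W\le0$. Hence the solution is global, and $W$ increases to a limit
$W_\infty$. Put $U_\infty=\int_0^\sigma W_\infty$. By dominated convergence, $h'(\tau)$ tends to
$a\int_0^\infty|W_\infty|^p|U_\infty|^q$, which must vanish since $h$ is bounded. Thus
$(U_\infty^2)_\sigma=2U_\infty W_\infty=0$ almost everywhere, so $U_\infty\equiv0$ and
$h(\tau)\to0$. The remaining claims follow.\qed

\begin{lem}\label{lem:V}
{\rm(i)} Let $V\in C^1(\Delta(\theta))$ be non-decreasing in each variable, with
$V_{\xi\eta}\ge b|V|^r$ and $b>0$. If $V(\xi_0,\eta_0)\ge M>0$, then
\[
\theta\le\xi_0+\eta_0+C_r(bM^{r-1})^{-1/2},
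\]
where $C_r$ depends only on $r$.

{\rm(ii)} Let $V$ solve (\ref{interior}), and $S=S(h_+,h_-;b)$. If $S<\bar\tau$, then $b>0$ and $V$
is unbounded from above. If $b>0$ and $V\not\equiv0$, then $S<\infty$.
\end{lem}
\pf (i) After a translation, $\xi_0=\eta_0=0$ and $V\ge M+b\int_0^\xi\!\int_0^\eta|V|^r$. Put
\[
k=\frac2{r-1},\qquad c=\frac{b(M/2)^{r-1}}{k(k+1)},\qquad Z=\frac M2(1-c\xi\eta)^{-k}.
\]
For $c\xi\eta<1$ we have
$Z_{\xi\eta}=\frac M2kc(1+kc\xi\eta)(1-c\xi\eta)^{-k-2}\le bZ^r$, so
$Z\le M/2+b\int_0^\xi\!\int_0^\eta Z^r$. By considering a first point of contact, we find $V>Z$
in this region. Since $Z$ blows up at $\xi=\eta=c^{-1/2}$, we obtain $\theta<2c^{-1/2}$.

(ii) We have $V\ge V(0,0)$. If $S<\bar\tau$ and $V$ is bounded, then $V$ extends continuously to
$\Delta(S)$ by (\ref{interior}), and to a larger triangle by contraction, which is impossible.
Clearly $S=\bar\tau$ if $b=0$.

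Now let $b>0$, $V\not\equiv0$ and $S=\infty$. Then $V\le0$ by (i). Choose a rectangle
$[\xi_1,\xi_2]\times[\eta_1,\eta_2]$, $\xi_1>0$, over which the integral $c$ of $b|V|^r$ is
positive. For $\eta\ge\eta_2$, (\ref{interior}) gives $V(\xi_1,\eta)\le V(\xi_2,\eta)-c\le-c$. Thus
$V\le-c$ on $[0,\xi_1]\times[\eta_2,\infty)$. Then (\ref{interior}) yields
$V(\xi_1,\eta)\to\infty$ as $\eta\to\infty$, a contradiction.\qed

We can now state our theorems, in which $w_\pm$ and $\phi_\pm$ are those of (\ref{w}). Together they
give (\ref{main}) and (\ref{kappa}), because $m-1\le m(r-1)/(r+1)$ is equivalent to $m\le(r+1)/2$.

\begin{thm}\label{thm:1}
Assume one of the following conditions, and define $(a,b)$ accordingly:
\[
\begin{array}{ll}
m<(r+1)/2\ \mbox{and}\ \max_\R(g+|f'|)>0,&(a,b)=(A_0,0),\\
m=(r+1)/2,&(a,b)=(A_0,B),\\
m>(r+1)/2\ \mbox{and}\ G\ne0,&(a,b)=(0,B).
\end{array}
\]
Then, with $\kappa=\min\{m-1,(r-1)/2\}$,
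\[
\lim_{\e\to+0}\e^\kappa T(\e)=\T(w_+,w_-;a,b)\in(0,\infty).
\]
\end{thm}

\begin{thm}\label{thm:2}
Assume $m>(r+1)/2$ and $G=0$. Put
\[
\gamma_\pm:=\int_0^R\left(\chi_{\{m\le r\}}A_0|w_\pm|^p|\phi_\pm|^q
+\chi_{\{r\le m\}}B|\phi_\pm|^r\right)d\sigma,
\]
where $\chi_{\{\cdot\}}$ is $1$ if the condition holds and $0$ otherwise, and let
$h_\pm(\tau):=\gamma_\pm\tau$ for $\tau\ge0$. Then, with $\kappa=\omega(r-1)/(r+1)$,
\[
\lim_{\e\to+0}\e^\kappa T(\e)=S(h_+,h_-;B)\in(0,\infty).
\]
\end{thm}

\begin{thm}\label{thm:3}
Assume $m<(r+1)/2$ and $g\le-|f'|$ on $\R$. Let $h_\pm$ be given by (\ref{profile}) and (\ref{h})
with the data $w_\pm$ and the coefficient $A_0$. Put $\kappa=\min\{p(m-1),(r-1)/2\}$,
$a=A_0\chi_{\{\kappa=p(m-1)\}}$ and $b=B\chi_{\{\kappa=(r-1)/2\}}$. Then
\[
\lim_{\e\to+0}\e^\kappa T(\e)=\T(h_-',h_+';a,b)\in(0,\infty).
\]
\end{thm}

\begin{rem}\rm
For $q=0$, (\ref{profile}) is a scalar equation for each $\sigma$, and
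$\tau^*(w;a)^{-1}=a(p-1)(\sup w)^{p-1}$. So the limit in the first case of Theorem \ref{thm:1} is
\[
\frac{2^p}{(p-1)A}\Big(\max_\R(g+|f'|)\Big)^{1-p}.
\]
In Theorem \ref{thm:3} with $q=0$, the function $h_\pm'$ is largest at $\tau=0$. If
$p(p-1)<(r-1)/2$, the limit is therefore
\[
\frac{2^{p^2+p-1}}{(p-1)A^p}\Big(\max_\pm\int_\R|g\pm f'|^pdx\Big)^{1-p},
\]
which contains (\ref{example}).
\end{rem}

\begin{rem}\rm
Let $\rho_\pm$ be the blow-up time of $y''+y'/\rho=|y|^r$ with $y(0)=\pm1$ and $y'(0)=0$. If $a=0$,
the boundary values in (\ref{interior}) are constant and $V$ is a function of $\xi\eta$. Hence the
limit in the third case of Theorem \ref{thm:1} is $\rho_\pm(B|G|^{r-1})^{-1/2}$, where $\pm$ is the
sign of $G$. In Theorem \ref{thm:3} with $(r-1)/2<p(m-1)$, the limit is
$\rho_+(B|G|^{r-1})^{-1/2}$ although $G<0$. The first nonlinear term has reversed the sign of the
solution in the interior.
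\end{rem}

Let us also compare these theorems with the general theory. For even integers $p,q,r$, the nonlinear
term is a polynomial, and \cite{LYZ92,Takamatsu} give lower bounds with the first two exponents in
(\ref{kappa}). We now see that the orders of these bounds are attained by every non-trivial datum,
except precisely when $g\le-|f'|$ and $m<(r+1)/2$.

\section{Proof of Theorem \ref{thm:1}}

Denote by $\T$ the limit claimed in any one of the theorems. Let $\e=\e_n\to0$, and let
$\theta_n>0$ satisfy $\theta_n\e_n^{-\kappa}<T(\e_n)+R$. It suffices to prove that $\T<\infty$ and
that, for all such sequences, the following statements hold.
\begin{itemize}
\item[(I)] If $\sup_n\theta_n<\T$, the norms of $v$ in $C^1(\Delta(\theta_n\e_n^{-\kappa}))$ are
bounded.
\item[(II)] $\limsup_{n\to\infty}\theta_n\le\T$.
\end{itemize}
Indeed, (II) gives $\limsup\e^\kappa T(\e)\le\T$. If $\liminf\e^\kappa T(\e)<\T$, the continuation
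criterion provides sequences with $\sup_n\theta_n<\T$ for which the norm in (I) exceeds $n$.

In what follows, $v,\mu,\nu,L,K$ depend on $n$, and the index is usually omitted. Limits and
$o(1)$ refer to $n\to\infty$, and constants $C$ are independent of $n$. Estimates are asserted for
large $n$, uniformly at those points of the indicated set at which the solution is defined.

For a solution $v$ of (\ref{eq}) on a triangle, put $k_+(\eta):=v(0,\eta)$ and
$k_-(\xi):=v(\xi,0)$. In Propositions \ref{prop:zone} and \ref{prop:main}, $w_\pm$ are arbitrary
elements of $Y$ with the same integral $\Gamma$. We say that {\it the data converge on} $I_n$ if
\begin{equation}\label{data}
\|k_\pm'-w_\pm\|_{I_n}\to0\quad\mbox{and}\quad v(0,0)\to-\Gamma.
\end{equation}
For $I_n$ of the form $[0,\ell_n]$, this implies
\begin{equation}\label{tail}
k_\pm(\sigma)=-\int_\sigma^\infty w_\pm+o(1)\quad\mbox{on}\ I_n.
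\end{equation}

The first proposition describes the outgoing waves.

\begin{prop}\label{prop:zone}
Let $a\ge0$ and $\theta_n\le\theta<\min_\pm\tau^*(w_\pm;a)$. Let $v$ solve (\ref{eq}) on
$\Delta(\theta_nL)$, with data converging on $[0,\theta_nL]$. Assume that
\[
K\ge1,\qquad K/L\to0,\qquad\mu L\to a,\qquad\nu LK\to0.
\]
Put $J(\xi):=[0,\min\{K,\theta_nL-\xi\}]$. Then, in $\{\eta\le K\}$,
\begin{align}
&\|Q(\xi,\cdot)-W_+(\cdot,\xi/L)\|_{J(\xi)}\to0,\label{Z1}\\
&v(\xi,\eta)-k_-(\xi)-U_+(\eta,\xi/L)\to0,\label{Z2}\\
&|P(\xi,\eta)|\le C\left(|k_-'(\xi)|+L^{-1}\right).\label{Z3}
\end{align}
The same holds in $\{\xi\le K\}$ after exchanging $(\xi,P,+)$ and $(\eta,Q,-)$. In particular, $v$
is bounded in $C^1$ on both strips.
\end{prop}

The second one concerns the interior.

\begin{prop}\label{prop:int}
Let $h_\pm$, $\bar\tau$, $b$ and $V$ be as in (\ref{interior}), and $S=S(h_+,h_-;b)$. Let $V_n$ solve
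(\ref{eq}) on $\Delta(\theta_n)$ with coefficients $\wt\mu,\wt\nu\ge0$, where $\wt\nu\to b$. Suppose
that $\beta_+:=V_n(\cdot,0)$ and $\beta_-:=V_n(0,\cdot)$ are non-decreasing. Suppose also that, for
each $\theta<S$, with $I_n=[0,\min\{\theta,\theta_n\}]$ and $D_n:=1+\max_\pm\max_{I_n}\beta_\pm'$,
\[
\max_{I_n}|\beta_\pm-h_\pm|\to0\quad\mbox{and}\quad\wt\mu D_n^{p-1}\to0.
\]
Then, for each $\theta<S$, we have $V_n-V\to0$ and $|\nabla V_n|\le CD_n$ on
$\Delta(\min\{\theta,\theta_n\})$. If $S<\bar\tau$, then $\limsup\theta_n\le S$.
\end{prop}

The third one joins the two regions. It does not require $w_\pm$ to have compact support, which is
essential in Section 5.

\begin{prop}\label{prop:main}
Let $a,b\ge0$ and $\T=\T(w_+,w_-;a,b)$. Let $v$ solve (\ref{eq}) on $\Delta(\theta_nL)$, where
\[
L\to\infty,\qquad\mu L\to a,\qquad\nu L^2\to b.
\]
Assume that $k_\pm'\ge0$ on $[R,\theta_nL]$, and that the data converge on
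$[0,\min\{\theta,\theta_n\}L]$ for each $\theta<\T$. Then $\limsup\theta_n\le\T$. If
$\sup_n\theta_n<\T$, the norms of $v$ in $C^1(\Delta(\theta_nL))$ are bounded.
\end{prop}

To prove Theorem \ref{thm:1}, take $v=u/\e$ and $L=\e^{-\kappa}$. Then $\mu L\to a$ and
$\nu L^2\to b$. By (\ref{corner}), the data converge with $w_\pm$ from (\ref{w}) and $\Gamma=G$, and
$k_\pm'=0$ on $[R,\infty)$. So Proposition \ref{prop:main} gives (I) and (II).

If $a>0$ and one of $w_\pm$ is positive somewhere, then $\T<\infty$ by Lemma \ref{lem:W}. In all the
other cases of the theorem we have $b>0$ and $V(0,0)=G\ne0$, so $\T<\infty$ by Lemma \ref{lem:V}.\qed

\section{Proof of Theorem \ref{thm:2}}

Here $B>0$ by our convention on $r$. At least one of $w_\pm$ is not identically zero. Since
$(\phi_\pm^2)'=2\phi_\pm w_\pm$, we have $\gamma_++\gamma_->0$. Thus
$\T=S(h_+,h_-;B)<\infty=\bar\tau$ by Lemma \ref{lem:V}.

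Put $L=\e^{-\kappa}$. Since $\omega>(r+1)/2$, we have $\kappa<\omega-1$, so that $\mu L\to0$ and
$\nu L\to0$. For any fixed $\theta$, Proposition \ref{prop:zone} applies on
$\Delta(\min\{\theta,\theta_n\}L)$ with $K=R$ and $a=0$. It shows that $v$ is bounded in $C^1$ on the
two strips, and that
\[
Q\to w_+(\eta),\qquad v\to\phi_+(\eta),\qquad P\to0\qquad\mbox{for}\ \eta\le R\le\xi.
\]
Because $P(\xi,0)=0$ for $\xi\ge R$, it follows that
\begin{equation}\label{flux}
\e^{1-\omega}P(\xi,R)=\e^{1-\omega}\int_0^RF(\xi,\eta)\,d\eta\to\gamma_+.
\end{equation}
In the same way, $\e^{1-\omega}Q(R,\eta)\to\gamma_-$ for $\eta\ge R$.

Let $\lambda=\e^{\omega-1}L$, which tends to zero, and set
\[
V_n(\xi,\eta):=\lambda^{-1}v(R+L\xi,R+L\eta)\quad\mbox{on}\ \Delta(\theta_n-2R/L).
\]
By $G=0$ and (\ref{corner}), $V_n(0,0)=O(L^{-1})$. The boundary values of $V_n$ are non-decreasing,
and by (\ref{flux}) they converge to $h_\pm$ in $C^1$ on bounded intervals. Since
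$\e\lambda=L^{-2/(r-1)}$, the coefficients (\ref{scaling}) are
\[
\wt\nu=B,\qquad\wt\mu=A_0L^{2-p-2(m-1)/(r-1)}.
\]
We have $\wt\mu\to0$, because $2(m-1)>r-1$. Proposition \ref{prop:int}, with bounded $D_n$, now gives
(I) and (II).\qed

\section{Proof of Theorem \ref{thm:3}}

By Lemma \ref{lem:W}, the functions $h_\pm'$ belong to $Y$, are non-negative, and have the same
integral $-G>0$. So $\T=\T(h_-',h_+';a,b)$ is well defined. Since $(a,b)\ne(0,0)$, it is finite by
Lemmas \ref{lem:W} and \ref{lem:V}.

We use two time scales, $L_1:=\e^{-(m-1)}$ and $L_2:=\e^{-\kappa}$. They satisfy
\begin{equation}\label{scales}
\mu=\frac{A_0}{L_1},\quad\frac{L_1}{L_2}\to0,\quad\frac{A_0L_2}{L_1^p}\to a,\quad
\nu L_2^2\to b,\quad\nu L_1L_2\to0.
\end{equation}
Put
\[
\wt v(\xi,\eta):=v(R+L_1\xi,R+L_1\eta),\qquad\wt k_-:=\wt v(\cdot,0),\qquad\wt k_+:=\wt v(0,\cdot).
\]
The main point is to control the original waves up to the longer time $L_2$.

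\begin{lem}\label{lem:long}
Assume $\theta_n\le\theta<\T$. Then $v$ is bounded in $C^1$ on
$\Delta(\theta_nL_2)\cap\{\min\{\xi,\eta\}\le R\}$, and $\|\wt k_\mp'-h_\pm'\|_{I_n}\to0$, where
$I_n=[0,(\theta_nL_2-2R)/L_1]$.
\end{lem}
\pf By (\ref{corner}) and symmetry, it is enough to consider $\eta\le R\le\xi$. In this region
$v(\xi,0)=P(\xi,0)=0$ and $P\ge0$. Let $W_+,U_+$ solve (\ref{profile}) with the datum $w_+$ and the
coefficient $A_0$.

\smallskip\noindent{\it Step 1: the first time scale.}
Fix any $\tau_0>0$. Proposition \ref{prop:zone} with $L=L_1$ and $K=R$ gives
\begin{equation}\label{first}
Q-W_+(\eta,\xi/L_1)\to0,\quad v-U_+(\eta,\xi/L_1)\to0,\quad P\to0
\end{equation}
for $R\le\xi\le\tau_0L_1$. Since $P(\xi,R)=\int_0^RF\,d\eta$ and $\nu L_1\to0$, we obtain from
(\ref{h}) that
\begin{equation}\label{trace}
L_1P(\xi,R)-h_+'(\xi/L_1)\to0\quad\mbox{for}\ R\le\xi\le\tau_0L_1.
\end{equation}

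\smallskip\noindent{\it Step 2: the positive part of $Q$ at $\xi=R$.}
By (\ref{corner}) and $\nu=o(\mu)$, on $[0,R]^2$ we have
\[
F\le\mu\|u^0\|_\infty^q|w_-(\xi)|^p+C\mu|w_+(\eta)|+o(\mu).
\]
Integrate this in $\xi$ from the initial line $\xi+\eta=R$, on which $Q=w_+(\eta)=-|w_+(\eta)|$. The
term $C\mu|w_+|$ is absorbed by the initial value, and we get
\begin{equation}\label{N}
L_1Q(R,\eta)\le N+o(1),\qquad N:=A_0\|u^0\|_\infty^q\int_0^R|w_-|^pd\sigma.
\end{equation}
Put $a_0=a$ if $q=0$, and $a_0=0$ otherwise. Let $\bar y$ solve $\bar y'=a_0\bar y^p$ with
$\bar y(0)=N$. Then $\bar y$ exists on $[0,\theta]$. This is clear if $q\ne0$. If $q=0$, then
$N=h_-'(0)$, so $\bar y$ is the value at $\sigma=0$ of the solution of (\ref{profile}) with the datum
$h_-'$ and the coefficient $a$, and $\theta<\T\le\tau^*(h_-';a)$.

\smallskip\noindent{\it Step 3: the second time scale.}
With $J(\xi)=[0,\min\{R,\theta_nL_2-\xi\}]$ and $Q^\pm=\max\{\pm Q,0\}$, set
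\[
y(\xi):=L_1\max_{J(\xi)}Q^+(\xi,\cdot),\qquad z(\xi):=\int_{J(\xi)}|Q(\xi,\eta)|\,d\eta.
\]
Let $[R,\xi_1]\subset[R,\theta_nL_2]$ be the largest interval on which $y\le\bar y(\theta)+1$. We
work on this interval. Since $Q^-$ is non-increasing in $\xi$, we have $|Q|\le C$ and
$|v|\le z\le C$. The same monotonicity, (\ref{first}) and $W_+\le0$ show that, for each fixed
$\tau_0>0$,
\begin{equation}\label{z}
z(\xi)\le|h_+(\tau_0)|+o(1)\quad\mbox{for}\ \tau_0L_1\le\xi\le\xi_1.
\end{equation}
As $h_+(\tau_0)\to0$ for $\tau_0\to\infty$, and $L_1/L_2\to0$, it follows that
\begin{equation}\label{zmean}
\frac1{L_2}\int_R^{\xi_1}z\,d\xi\to0.
\end{equation}
As long as $P\le1$, we have $P_\eta\le C\mu(P+|Q|)+C\nu$. Gronwall's inequality in $\eta$ shows that
$P\le1$ is never violated and that
\begin{equation}\label{Plong}
0\le L_1P\le Cz+o(1).
\end{equation}
At the points where $Q>0$, (\ref{scales}) and (\ref{Plong}) yield
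\[
L_2\,\partial_\xi(L_1Q)\le\frac{A_0L_2}{L_1^p}\big(y+Cz+o(1)\big)^pz^q+C\nu L_1L_2
\le a_0y^p+Cz+o(1).
\]
In the last step we used the boundedness of $y$ and $z$, and $z^q\le Cz$ if $q\ne0$. Integrating
and using (\ref{N}) and (\ref{zmean}), we find
\[
y(\xi)\le N+o(1)+\frac{a_0}{L_2}\int_R^\xi y^p\,d\xi'.
\]
By Gronwall's inequality, $y(\xi)\le\bar y(\xi/L_2)+o(1)$. Hence $\xi_1=\theta_nL_2$, and the $C^1$
bound is proved.

\smallskip\noindent{\it Step 4: the boundary values.}
We have $\wt k_-'(\tau)=L_1P(R+L_1\tau,R)\ge0$. By (\ref{trace}), it converges to $h_+'$ uniformly on
bounded intervals. For $\tau\ge\tau_0$, (\ref{z}), (\ref{Plong}) and $|v|\le z$ give
\[
\wt k_-'(\tau)\le C|h_+(\tau_0)|+o(1),\qquad
\int_{\tau_0}^\tau\wt k_-'=\wt k_-(\tau)-\wt k_-(\tau_0)\le2|h_+(\tau_0)|+o(1),
\]
with $C$ independent of $\tau_0$. Since $h_+'\in Y$, we conclude by letting first $n\to\infty$ and
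then $\tau_0\to\infty$.\qed

We return to general $\theta_n$ as in Section 3, and put $L=L_2/L_1$. The function $\wt v$ solves
(\ref{eq}) on $\Delta((\theta_n-2R/L_2)L)$. By (\ref{scaling}) and (\ref{scales}), its coefficients
satisfy
\[
\wt\mu L=A_0L_2L_1^{-p}\to a,\qquad\wt\nu L^2=\nu L_2^2\to b.
\]
Its boundary values $\wt k_\pm$ are non-decreasing, and
$\wt v(0,0)=v(R,R)\to G=-\int_0^\infty h_\pm'$. Lemma \ref{lem:long}, applied to
$\min\{\theta,\theta_n\}$ for arbitrary $\theta<\T$, shows that the data of $\wt v$ converge as
required in Proposition \ref{prop:main}, with $(h_-',h_+')$ in place of $(w_+,w_-)$. That
proposition gives (II). Together with the $C^1$ bound in Lemma \ref{lem:long}, it also gives (I).\qed

\section{Proofs of Propositions \ref{prop:zone}, \ref{prop:int} and \ref{prop:main}}

\noindent{\bf Proof of Proposition \ref{prop:zone}.}
We abbreviate $W=W_+(\eta,\xi/L)$ and $U=U_+(\eta,\xi/L)$. Let $e(\xi)$ be the norm in (\ref{Z1}).
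It is continuous in $\xi$, and $e(0)\to0$. Since $v=k_-(\xi)+\int_0^\eta Q$, we have
\begin{equation}\label{vU}
|v-k_-(\xi)-U|\le e(\xi).
\end{equation}
Let $[0,\xi_1]\subset[0,\theta_nL]$ be the largest interval on which $e\le1$. On it,
$\|Q(\xi,\cdot)\|_{J(\xi)}$, $|v|$ and $|k_-'|$ are bounded.

Fix $\xi\le\xi_1$. As long as $|P-k_-'(\xi)|\le1$, we have
$0\le P_\eta\le C\mu(|P|+|Q|)+C\nu$. Since $\mu K\to0$, Gronwall's inequality in $\eta$ gives
\[
|P-k_-'(\xi)|\le C\left(\mu K|k_-'(\xi)|+\mu+\nu K\right)\to0.
\]
So this estimate holds on the whole of $J(\xi)$, and (\ref{Z3}) follows for $\xi\le\xi_1$.

Next, $\partial_\xi(Q-W)=F-aL^{-1}|W|^p|U|^q$. All the quantities involved are bounded, and hence
\[
|\partial_\xi(Q-W)|\le\frac CL\Big(|P|+|Q-W|+|W|\,|v-U|+|W|\,|\mu L-a|\Big)+C\nu.
\]
Integrate in $\xi$ and take the norm on $J(\xi)$. The intervals $J(\xi)$ shrink as $\xi$ increases,
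and the constant function $1$ has norm at most $2K$ on them. By (\ref{Z3}), (\ref{vU}) and
$\int_0^{\theta_nL}|k_-'|\le C$, we obtain
\[
e(\xi)\le e(0)+\frac CL\int_0^\xi e\,d\xi'
+C\left(\frac1L\int_0^{\theta_nL}|k_-|\,d\xi'+|\mu L-a|+\frac KL+\nu LK\right).
\]
The last bracket tends to zero by (\ref{tail}) and the assumptions. Gronwall's inequality gives
$\max_{[0,\xi_1]}e\to0$. Therefore $\xi_1=\theta_nL$ for large $n$, and (\ref{Z1})--(\ref{Z3})
follow.\qed

\noindent{\bf Proof of Proposition \ref{prop:int}.}
Here $P,Q$ denote the derivatives of $V_n$. They are non-negative, because $\beta_\pm'\ge0$. Fix
$\theta<S$, and put
\[
M=1+\max_{\Delta(\theta)}|V|,\qquad\Pi=4\big(1+\theta(b+1)M^r\big)D_n,\qquad
\delta_n=\wt\mu M^q\Pi^{p-1}.
\]
By assumption, $\delta_n\to0$. Let $\Delta(\theta')$, $\theta'\le\min\{\theta,\theta_n\}$, be the
largest triangle on which $|V_n|\le M$ and $P+Q\le\Pi$. Both inequalities are strict at the origin.
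In $\Delta(\theta')$, the first nonlinear term is at most $\delta_n(P+Q)$. Moreover,
$\int P\,d\xi\le2M$ and $\int Q\,d\eta\le2M$ along segments parallel to the respective axes.
Integrating $P_\eta=Q_\xi=F$, we get
\[
P+Q\le2D_n+2\theta\wt\nu M^r+2\delta_n(2M+\theta\Pi)\le\frac34\Pi.
\]
The integral of the first nonlinear term over $\Delta(\theta')$ is at most $4M\theta\delta_n$.
Subtracting (\ref{interior}) from the integral form of the equation for $V_n$, we see that
$d(\rho):=\max_{\Delta(\rho)}|V_n-V|$ satisfies
\[
d(\rho)\le o(1)+C\int_0^\rho d(\rho')\,d\rho'\quad\mbox{for}\ \rho\le\theta'.
\]
Thus $d(\theta')\to0$. Both inequalities defining $\theta'$ are therefore strict on
$\Delta(\theta')$, so $\theta'=\min\{\theta,\theta_n\}$. This proves the first assertion.

Let $S<\bar\tau$. By Lemma \ref{lem:V}(ii), $b>0$, and for any $M'>0$ there is a point with
$\xi_0+\eta_0<S$ and $V(\xi_0,\eta_0)>M'$. If $n$ is large and $\theta_n>S$, then
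$V_n(\xi_0,\eta_0)\ge M'$. Lemma \ref{lem:V}(i) gives
$\theta_n\le S+C_r(\wt\nu M'^{\,r-1})^{-1/2}$. We let $n\to\infty$ and then $M'\to\infty$.\qed

\noindent{\bf Proof of Proposition \ref{prop:main}.}
Take $K=\sqrt L$, so that $K/L\to0$ and $\nu LK\to0$. Then Proposition \ref{prop:zone} applies on
$\Delta(\min\{\theta,\theta_n\}L)$ for each $\theta<\T$. Note also that
\begin{equation}\label{Ppos}
P\ge0\quad\mbox{for}\ \xi\ge R,\qquad Q\ge0\quad\mbox{for}\ \eta\ge R
\end{equation}
in the whole of $\Delta(\theta_nL)$.

\smallskip\noindent{\it Step 1: matching.}
If $\theta_nL\le2K$, the two strips cover the triangle. For the other indices, put
$V_n(\xi,\eta)=v(K+L\xi,K+L\eta)$ on $\Delta(\theta_n-2K/L)$. Its coefficients are
$\wt\mu=\mu L^{2-p}$ and $\wt\nu=\nu L^2\to b$. Its boundary values are non-decreasing by
(\ref{Ppos}). For $\xi\le\theta<\T$, we deduce from (\ref{tail}), (\ref{Z2}), (\ref{Z3}) and
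$K\to\infty$ that
\[
\beta_+(\xi)=U_+(K,\xi+K/L)+o(1)=h_+(\xi)+o(1),
\]
\[
\beta_+'(\xi)\le CL|k_-'(K+L\xi)|+C=o(L).
\]
Here we used the continuity of $\tau\mapsto W_+(\cdot,\tau)$ in $Y$, and the decay of $w_-$ at
infinity. The same holds for $\beta_-$. Hence $D_n=o(L)$ and
\begin{equation}\label{small}
\wt\mu D_n^{p-1}=\mu L\,(D_n/L)^{p-1}\to0.
\end{equation}
Proposition \ref{prop:int} now gives the $C^1$ bound for $v$, since $\nabla v=L^{-1}\nabla V_n$. It
also gives $\limsup\theta_n\le\T$ when $\T<\bar\tau$.

\smallskip\noindent{\it Step 2: blow-up of an outgoing wave.}
It remains to treat the case $\T=\bar\tau<\infty$. By symmetry we may assume $\T=\tau^*(w_+;a)$, and
then $a>0$. We drop the subscript from $w_+,W_+,U_+$. Suppose that $\theta_n\ge\T+2d$ along a
subsequence, for some $d>0$. We shall prove that
\begin{equation}\label{goal}
W^{p-1}|U|^q\le C\quad\mbox{wherever}\ W>0,\ 0<\tau<\T.
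\end{equation}
This implies $W\le e^{C\tau}w$ where $w>0$, while $w\le W\le0$ where $w\le0$. Then $W$ is bounded in
$Y$ on $[0,\T)$, which contradicts the definition of $\tau^*$.

Fix $(\sigma,\tau)$ with $0<\tau<\T$ and $W(\sigma,\tau)>0$. By Proposition \ref{prop:zone} and
(\ref{tail}), we have $Q(L\tau,\sigma)\to W(\sigma,\tau)$ and $v(L\tau,\sigma)\to U(\sigma,\tau)$.
For $L\tau\le\xi\le L(\T+d)$ and $\eta=\sigma$, we thus have $Q>0$, and
$Q_\xi\ge\mu Q^p|v|^q$ by (\ref{Ppos}). Integrating this inequality and letting $n\to\infty$, we
obtain
\begin{equation}\label{riccati}
W(\sigma,\tau)^{p-1}\limsup_{n\to\infty}\int_\T^{\T+d}|v(Ls,\sigma)|^q\,ds\le\frac1{(p-1)a}.
\end{equation}
Since $v$ is non-decreasing in $\xi\ge R$, (\ref{riccati}) proves (\ref{goal}) if $q=0$ or
$U(\sigma,\tau)\ge0$.

At the remaining points, $\int_0^\sigma w\le U(\sigma,\tau)<0$, so $|U|\le\|w\|_{L^1}$, and it
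suffices to bound $W$. What we have shown so far implies $W_\tau\le C(W+W^p)$ wherever $W>0$. Hence
there is $\delta>0$ such that $W(\sigma,\cdot)\le1$ on $[0,\T)$ whenever $w(\sigma)\le\delta$. We are
left with
\[
\sigma\in E:=\Big\{\sigma>0:\ w(\sigma)\ge\delta,\ \int_0^\sigma w<0\Big\}.
\]
The set $E$ is bounded. It also stays away from $0$, since $w(0)\ge\delta$ would imply
$\int_0^\sigma w>0$ for small $\sigma>0$. By uniform continuity, there is $\ell>0$ such that
$\sigma>\ell$ and $w\ge3\delta/4$ on $[\sigma-\ell,\sigma]$ for all $\sigma\in E$. For $\eta$ in this
interval, $Q(\xi,\eta)\ge k_+'(\eta)\ge\delta/2$. So (\ref{Ppos}) and (\ref{elem}) give
\[
P(\xi,\sigma)\ge\mu\left(\frac\delta2\right)^p\int_{\sigma-\ell}^\sigma|v(\xi,\eta)|^q\,d\eta
\ge c_1\mu\quad\mbox{for}\ R\le\xi\le L(\T+d),
\]
where $c_1>0$ depends only on $\delta,\ell,p,q$. Thus the derivative of $s\mapsto v(Ls,\sigma)$ is at
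least $c_1a/2$ on $[\T,\T+d]$. By (\ref{elem}) again, the integral in (\ref{riccati}) has a positive
lower bound independent of $\sigma\in E$. Hence $W\le C$ on $E\times[0,\T)$, and (\ref{goal}) is
proved.\qed

\appendix
\section{Appendix: the end-point cases}

If $p=1$ or $q=1$, the nonlinear term is only locally Lipschitz. We then understand $T(\e)$ as the
lifespan of the $C^1$ solution of the integral equation associated with (\ref{IVP}).

\begin{thm}
Let $p,q\ge1$, $r>1$, $A>0$ and $B\ge0$. Then (\ref{main}) and (\ref{kappa}) hold for every
non-trivial $(f,g)\in C_0^2(\R)\times C_0^1(\R)$.
\end{thm}
\pf If $p>1$ and $q=1$, the proofs above apply without change. Let $p=1$. Lemma \ref{lem:V} and
Propositions \ref{prop:zone} and \ref{prop:int} remain valid. So does Proposition \ref{prop:main}
when $a=0$, because (\ref{small}) still holds and Step 2 is not needed. This settles the case
$m>(r+1)/2$, with the limits given in Theorems \ref{thm:1} and \ref{thm:2}.

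Let $m\le(r+1)/2$. Then $\kappa=q$ for all three classes of data. Put $L=\e^{-q}$, $a=\mu L=A_0$ and
$b=\lim\nu L^2$. Define $W_\pm,U_\pm,h_\pm,\bar\tau$ from the functions (\ref{w}) as before, and
replace (\ref{interior}) by
\begin{equation}\label{p1}
V_{\xi\eta}=a|V_\xi+V_\eta||V|^q+b|V|^r,\qquad V(\xi,0)=h_+(\xi),\quad V(0,\eta)=h_-(\eta).
\end{equation}
Let $\T>0$ be the supremum of those $\theta<\bar\tau$ for which (\ref{p1}) has a $C^1$ solution on
$\Delta(\theta)$.

The function $V_n=v(R+L\xi,R+L\eta)$ solves the equation in (\ref{p1}) with $\nu L^2$ in place of
$b$. By Proposition \ref{prop:zone} with $K=R$, as in (\ref{trace}), its boundary values converge to
$h_\pm$ in $C^1$ on compact subintervals of $[0,\bar\tau)$. The right-hand side of (\ref{p1}) is
locally Lipschitz, so Gronwall's inequality gives $V_n-V\to0$ in $C^1$ on
$\Delta(\theta)$ for each $\theta<\T$. This proves (I).

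Put $\Phi(v)=|v|^qv/(q+1)$. Writing the product term as a derivative is a device of Zhou, reproduced
in the Appendix of \cite{KSTT}. For $\xi\ge R$ we have $P\ge0$, and hence
$P_\eta\ge\mu Q|v|^q=\mu\,\partial_\eta\Phi(v)$. Integration in $\eta$ gives $v_\xi\ge\mu\Phi(v)$.
Consequently,
\begin{equation}\label{p1blow}
v(\xi_0,\eta_0)\ge M>0,\ \xi_0\ge R\quad\Longrightarrow\quad
\theta_n\le\frac{\xi_0+\eta_0}L+\frac{q+1}{qaM^q}.
\end{equation}
Suppose that $\T<\infty$. Then one of $U_+,U_-,V$ is unbounded from above before time $\T$. Indeed,
they are bounded from below, and if they were bounded, Gronwall's inequality would bound $W_\pm$ in
$Y$ and $\nabla V$ in $L^\infty$, so that all of them could be continued. The convergence of $v$ to
these functions, together with (\ref{p1blow}) and its mirror image, gives (II) as $M\to\infty$.

Finally, suppose that $\T=\infty$. By (I), $\e^qT(\e)\to\infty$, so (\ref{p1blow}) forces
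$U_\pm\le0$ and $V\le0$ everywhere. Thus $h_\pm$ is non-decreasing and bounded. Since
$h_\pm'\ge a|\Phi(h_\pm)|$ by (\ref{h}), it tends to zero. Then
$0\ge V\ge h_+(\xi)+h_-(\eta)-G$ implies $G\ge0$. As $h_\pm(0)=G$, we get $h_\pm\equiv0$. Hence
$w_\pm\phi_\pm\equiv0$ by (\ref{h}), and so $w_\pm\equiv0$, contrary to our assumption.\qed

\end{document}
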